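# Complete integral closure and divisorial primes on an arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barucci, Gabelli and Roitman gave three examples of domains that are not completely integrally closed but have no strongly divisorial prime ideal. We show that such domains exist on every irreducible spectral space with more than one point. They can be chosen seminormal, or equivalently integrally closed, exactly when the space is not weakly scattered. The main step is a refinement of Hochster's theorem: every irreducible spectral space is the spectrum of a completely integrally closed domain. We also answer the two questions left open by Barucci, Gabelli and Roitman: one-dimensional seminormal examples exist, and examples with the radical trace property do not.

## 1. Introduction

Let $R$ be a domain and $R^*$ its complete integral closure. We abbreviate "completely integrally closed" to *c.i.c.* A nonzero ideal $I$ is *divisorial* if $I=(R:(R:I))$, *strong* if $(R:I)=(I:I)$, and *strongly divisorial* if it is both. A domain is c.i.c. if and only if it has no proper strongly divisorial ideal [B]. Problem 11 of [CG] asked whether it suffices to test prime ideals.

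Call $R$ **exceptional** if it is not c.i.c. and has no strongly divisorial prime ideal.

### Previous results

Barucci, Gabelli and Roitman [BGR, §2] gave three constructions of exceptional domains. Two are one-dimensional, quasilocal and not seminormal. The third is infinite-dimensional and can be chosen integrally closed. They also proved that a domain is not exceptional if it has a nonzero conductor from a proper Noetherian overring [BGR, Theorem 1.11]. The same holds if it is one-dimensional and seminormal and the intersection of its maximal ideals is irredundant [BGR, Proposition 1.17]. They left two questions open.

* **Q1.** Can a one-dimensional seminormal domain be exceptional?
* **Q2.** Can an RTP domain (a domain in which every strong ideal is radical) be exceptional?

I know of no later work that answers either question.

By Hochster's theorem [H], every spectral space is the spectrum of a ring; see [Sch] for a recent proof. Among Prüfer domains, the spectrum determines whether the domain is c.i.c. [S2]. Nagata [N] constructed a c.i.c. domain with exactly two primes that is not a valuation domain.

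### New results

A spectral space is *weakly scattered* if every nonempty closed subset has a nonempty, relatively open, irreducible subset. See [NR], and compare the min-scattered domains of [S1].

**Theorem A.** *Let $X$ be an irreducible spectral space with more than one point.*

1. *$X$ is the spectrum of a c.i.c. domain with no divisorial prime ideal.*
2. *$X$ is the spectrum of an exceptional domain $R$ with no divisorial prime ideal and with $(R:R^*)\neq0$.*
3. *The following are equivalent:*
   * *(a) $X$ is not weakly scattered;*
   * *(b) $X$ is the spectrum of a seminormal exceptional domain;*
   * *(c) $X$ is the spectrum of an integrally closed exceptional domain $R$ with no divisorial prime ideal and with $(R:R^*)\ne0$.*

*All these domains can be chosen to contain any given field.*

Theorem A determines all spectra of exceptional domains, of seminormal exceptional domains, and of integrally closed exceptional domains. Part (1) shows in particular that every finite poset with a least element is the spectrum of a c.i.c. domain.

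The implication (b)⇒(a) is essentially contained in [BGR, §1]. The existence statements are the new part. For (a)⇒(c) we prove more: the conductor locus can be prescribed, and all strongly divisorial ideals can be listed.

**Theorem B.** *Let $Y$ be a proper closed subset of an irreducible spectral space $X$. There are an integrally closed domain $R$ and a homeomorphism $X\to\operatorname{Spec}R$, $x\mapsto P_x$, with the following properties.*

1. *$(R:R^*)=\bigcap_{x\in Y}P_x\neq0$, and $\operatorname{Spec}R^*\to\operatorname{Spec}R$ is a homeomorphism.*
2. *The strongly divisorial ideals of $R$ are exactly the ideals $\bigcap_{x\in O}P_x$ with $O$ open in $Y$. (The empty intersection is $R$.)*
3. *The divisorial primes of $R$ are exactly the ideals in (2) for which $O$ is nonempty and irreducible.*

A domain $R$ is an *LTP domain* if $IR_P=PR_P$ for every proper strong ideal $I$ and every minimal prime $P$ of $I$ [KLM]. Every RTP domain is an LTP domain. The next theorem answers Q1 and Q2.

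**Theorem C.**

1. *There is a one-dimensional integrally closed exceptional domain. There is also a one-dimensional seminormal exceptional domain that is locally Noetherian.*
2. *No LTP domain is exceptional.*

Section 2 proves Theorem C by elementary arguments. Sections 3–5 prove Theorems A and B. The main construction builds on two classical ideas. From Hochster [H] we take indeterminates attached to quasi-compact open sets and valuations attached to specializations. From Nagata [N] we take the idea of intersecting Gauss valuation rings whose radii have an irrational bound.

### Standard facts

**(F1)** The strongly divisorial ideals of $R$ are exactly the nonzero conductors $(R:S)$ of overrings $S$. Any such $S$ lies in $R^*$ [B]. If $R$ is seminormal, these ideals are radical [BGR, Lemma 1.9].

**(F2)** If $T$ is a c.i.c. overring of $R$ and $(R:T)\ne0$, then $R^*=T$. An intersection of rings of real-valued valuations of a field is c.i.c.

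**(F3)** In a spectral space, a family of constructible sets with the finite intersection property has nonempty intersection. A constructible set that is stable under specialization is closed [H].

**(F4)** Let $\Omega$ be an algebraically closed field. Let $F=\Omega((\tau^{\mathbb Q}))$ be the Hahn series field, which is algebraically closed, and let $v$ be its valuation. If $V\subseteq\mathbb G_m^d$ is Zariski closed and defined over $\Omega$, then
$$\{(v(p_1),\dots,v(p_d)):p\in V(F)\}$$
is the set of rational points of a finite union of rational polyhedral cones in $\mathbb R^d$.

Fact (F4) is the constant-coefficient case of the Bieri–Groves theorem and the fundamental theorem of tropical geometry. See [BG] and [MS, Chapter 3, especially Theorems 3.2.3 and 3.3.5]. Polyhedral cones are always closed.

## 2. The positive criterion and Theorem C

The following lemma restates an argument from [BGR, Lemmas 1.2 and 1.6].

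**Lemma 2.1.** *Let $I$ be a radical strongly divisorial ideal of $R$. If $V(I)$ has a nonempty irreducible open subset, then $R$ has a strongly divisorial prime.*

*Proof.* Choose $b\in R$ such that $O=V(I)\cap D(b)$ is nonempty and irreducible. Then $P=R\cap b^{-1}I=\bigcap_{Q\in O}Q$ is prime and divisorial. Let $z\in(R:P)$. Then $z\in(R:I)=(I:I)$, so $zP\subseteq R$ and $zPb\subseteq zI\subseteq I$. Hence $zP\subseteq P$. ∎

Together with (F1), this proves (b)⇒(a) in Theorem A.

### Proof of Theorem C(1)

Let $z_0$ be an indeterminate over $\mathbb C$, choose $z_{n+1}$ with $z_{n+1}^2=z_n$, and put $\pi=z_0-1$. Let $T$ be the localization of $\bigcup_n\mathbb C[z_n]$ at the multiplicative set $\mathbb C[z_0]\setminus(\pi)$.

The ring $T$ is integral over $\mathbb C[z_0]_{(\pi)}$, so $T[1/\pi]$ is a field. Its maximal ideals correspond to the points of the Cantor set
$$Y=\{(y_n)_{n\ge0}: y_n\in\mathbb C,\ y_0=1,\ y_{n+1}^2=y_n\}.$$
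The localization at $y$ is $T_y=\bigcup_n\mathbb C[z_n]_{(z_n-y_n)}$. Since $\pi=z_n^{2^n}-1$ has simple zeros, $T_y$ is a discrete valuation ring with uniformizer $\pi$. Thus $T$ is c.i.c. Evaluation identifies $T/\pi T$ with the ring of locally constant functions $Y\to\mathbb C$.

For a proper subfield $k\subset\mathbb C$, put
$$R=\{f\in T:f(y)\in k\text{ for all }y\in Y\}.$$
Then $\pi T\subseteq R\ne T$, so $R^*=T\neq R$.

Since $R[1/\pi]$ is a field, every nonzero prime of $R$ contains $\pi$. It then contains $\pi T$, because $(\pi T)^2\subseteq\pi R$. The ring $R/\pi T$ consists of the locally constant functions $Y\to k$. Hence the nonzero primes of $R$ are the maximal ideals $M_y=\{f\in R:f(y)=0\}$, and $\dim R=1$.

Let $f\in(R:M_y)$, say $f\in\mathbb C(z_n)$. For each $y'\ne y$ there is $r\in M_y$ with $r(y')=1$. Since $rf\in R$, we get $f\in T_{y'}$ and $f(y')\in k$. These two conditions depend only on $y'_n$, and some $y'\ne y$ has $y'_n=y_n$. So they also hold at $y$, and $f\in R$. Thus $(R:M_y)=R$, no $M_y$ is divisorial, and $R$ is exceptional.

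Take $k=\overline{\mathbb Q}$. An element of the quotient field that is integral over $R$ lies in $T$ and has algebraic values. So $R$ is integrally closed.

Take $k=\mathbb R$. If $f^2,f^3\in R$, then $f\in T$ and all its values are real. So $R$ is seminormal. Moreover $T=R+\sqrt{-1}\,R$, and exactly one prime of $T$ lies over $M_y$. Hence $T_y$ is a finite $R_{M_y}$-module, and $R_{M_y}$ is Noetherian by the Eakin–Nagata theorem. ∎

This example also shows that "Noetherian" cannot be weakened to "locally Noetherian" in [BGR, Theorem 1.11].

### Proof of Theorem C(2)

Let $R$ be an LTP domain with no strongly divisorial prime.

*Step 1: $\dim R\le1$.* This step is known (see [KLM], and [FHP, Theorem 4.2.16] for RTP domains), but we include a proof.

Suppose $0\ne P\subsetneq M$ are primes, and put $S=(P:P)$. Then $P\subseteq(R:S)$, and equality is excluded by (F1). Choose $a\in((R:S)\cap M)\setminus P$ and put $J=P+a^2S$. This is an $S$-module, and $J\subseteq P+aR\subseteq M$.

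If $z\in(R:J)$, then $zP\subseteq R$ and $a^2zP\subseteq P$, so $z\in S$. Hence $J$ is strong. Let $N$ be a minimal prime of $J$. Then $a\in NR_N=JR_N$, so $sa-a^2\sigma\in P$ for some $s\in R\setminus N$ and $\sigma\in S$. Since $a\sigma\in R$, we get $s-a\sigma\in P$. But $(a\sigma)^2\in J$, so $a\sigma\in N$. Hence $s\in N$, a contradiction.

*Step 2: $V(a)$ is finite for every nonzero $a\in R$.* Let $M\in V(a)$, and consider the $M$-primary ideal $Q=a^2R_M\cap R$.

The ideal $I=Q(R:Q)$ is strong: if $zI\subseteq R$, then $z(R:Q)\subseteq(R:Q)$, so $zI\subseteq I$. Either $I=R$ or $M$ is minimal over $I$. In both cases
$$a\in IR_M=a^2(R:Q)R_M.$$
So $s/a\in(R:Q)$, that is, $sQ\subseteq aR$, for some $s\in R\setminus M$. No maximal ideal other than $M$ contains $Q$, so $V(a)\cap D(s)=\{M\}$. Thus $V(a)$ is discrete and quasi-compact, hence finite.

*Step 3.* Suppose $I$ is a proper strongly divisorial ideal. By Step 1 and the LTP property, $I$ is locally radical, hence radical. By Step 2, $V(I)$ is finite and discrete. Lemma 2.1 now gives a contradiction. So $R$ is c.i.c. ∎

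## 3. A uniform maximum principle

Let $\Omega$, $F$ and $v$ be as in (F4), and let $z=(z_1,\dots,z_n)$ be indeterminates. For $g\in F[z]$ and $c\in F^n$, write $g=\sum_\alpha g_\alpha(c)(z-c)^\alpha$. The Taylor coefficients $g_\alpha$ are polynomials, and they lie in $\Omega[z]$ if $g$ does.

For $\rho\in\mathbb Q^n$, the *Gauss valuation* $w_{c,\rho}$ of $F(z)$ is given on polynomials by
$$w_{c,\rho}(g)=\min_\alpha\{v(g_\alpha(c))+\alpha\cdot\rho\}.$$
We have
$$w_{c,\rho}=w_{c',\rho}\quad\text{if }v(c_i-c_i')\ge\rho_i\text{ for all }i.\tag{3.1}$$
Indeed, $w_{c,\rho}(z_i-c'_i)\ge\rho_i$ gives $w_{c,\rho}\ge w_{c',\rho}$ on polynomials, and the hypothesis is symmetric.

Fix $\lambda\in\mathbb Q_{>0}^n$ and $e\in\mathbb Q_{\ge0}^n$. Call $(a,s,r,c)\in\mathbb Q^3\times F^n$ *admissible* if
$$a\ge0,\qquad 1<s\le r<\sqrt2,\qquad v(c_i)\ge ae_i+s\lambda_i\ \text{ for all }i.\tag{3.2}$$
Let $W(e,\lambda)$ be the family of valuations $w=w_{c,\,ae+r\lambda}$, indexed by the admissible quadruples. We call $a$ the *parameter* of $w$. We write $\deg_\lambda$ for the weighted degree in which $z_i$ has weight $\lambda_i$.

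**Lemma 3.1.** *For each nonzero $f\in\Omega(z)$ there is a constant $C$ such that $|w(f)-a\,w_{0,e}(f)|\le C$ for all $w\in W(e,\lambda)$, where $a$ is the parameter of $w$.*

*Proof.* We may assume that $f$ is a polynomial. Put $d=\deg_\lambda f$. Then $f_\alpha=0$ unless $\alpha\cdot\lambda\le d$. Therefore
$$0\le w(f)-w_{c,ae+s\lambda}(f)\le(r-s)d,\qquad 0\le w_{0,ae+s\lambda}(f)-a\,w_{0,e}(f)\le sd.$$
By (3.1), $w_{c,ae+s\lambda}=w_{0,ae+s\lambda}$. So $C=2d$ works. ∎

**Proposition 3.2.** *Let $f\in\Omega(z)$ satisfy $w(f)\ge0$ for all $w\in W=W(e,\lambda)$. Then there are $\kappa\in\Omega$ and $\varepsilon>0$ such that $w(f-\kappa)\ge\varepsilon$ for all $w\in W$.*

*Proof.* We may assume $f\notin\Omega$.

*Step 1: for each $w\in W$ there is a unique $\kappa(w)\in\Omega$ with $w(f-\kappa(w))>0$.*

Uniqueness holds because $w$ is trivial on $\Omega$. For existence we may assume $w(f)=0$. Let $w=w_{c,\rho}$ come from $(a,s,r,c)$, and put $u_i=(z_i-c_i)\tau^{-\rho_i}$. On $F[u]$, the valuation $w$ is the minimum of the values of the coefficients. Its residue field is $\Omega(u)$. Write $f=g/h$ with $g,h\in F[u]$ and $w(g)=w(h)=0$, and let $\bar f=\bar g/\bar h$ be the residue of $f$.

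For $\xi\in\Omega^n$, put $c'_i=c_i+\xi_i\tau^{\rho_i}$. For small rational $\delta>0$, both $(a,s,r+\delta,c')$ and $(a,s-\delta,r-\delta,c)$ are admissible.

If $g=\sum b_\alpha(u-\xi)^\alpha$, then
$$w_{c',\rho+\delta\lambda}(g)=\min_\alpha\{v(b_\alpha)+\delta\,\alpha\cdot\lambda\}.$$
For small $\delta$, only terms with $v(b_\alpha)=0$ can attain the minimum. So the minimum is $\delta\operatorname{ord}_\xi\bar g$, where $\operatorname{ord}_\xi$ is the $\lambda$-weighted order of vanishing at $\xi$. In the same way, $w_{c,\rho-\delta\lambda}(g)=-\delta\deg_\lambda\bar g$ for small $\delta$. The same formulas hold for $h$. The hypothesis on $f$ therefore gives
$$\operatorname{ord}_\xi\bar f\ge0\ \text{ for all }\xi\in\Omega^n,\qquad \deg_\lambda\bar f\le0.$$

Write $\bar f=p/q$ in lowest terms. If $q$ were nonconstant, the Nullstellensatz would give $\xi$ with $q(\xi)=0\ne p(\xi)$, contradicting the first inequality. So $\bar f$ is a polynomial. By the second inequality it is constant.

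*Step 2: $\kappa(w)$ does not depend on $w$.*

Consider a segment $w_\mu=w_{c,(1-\mu)\rho+\mu\rho'}$, $\mu\in[0,1]\cap\mathbb Q$, that lies in $W$. For nonzero $g\in F(z)$, the function $\mu\mapsto w_\mu(g)$ extends to a continuous piecewise affine function on $[0,1]$. It has finitely many pieces, all with rational coefficients.

Put $\kappa=\kappa(w_0)$. Suppose that the function attached to $f-\kappa$ is not everywhere positive. Its least zero $\mu_1>0$ is rational, and $\kappa_1=\kappa(w_{\mu_1})$ differs from $\kappa$. For rational $\mu$ slightly less than $\mu_1$, both $w_\mu(f-\kappa)$ and $w_\mu(f-\kappa_1)$ are positive. This contradicts uniqueness in Step 1. So $\kappa(w)$ is constant along the segment.

Every $w\in W$ is joined to $w_{0,\frac43\lambda}$ by two such segments. First decrease $r$ to $s$. By (3.1) we may then replace $c$ by $0$. Now move $(a,s)$ linearly to $(0,\frac43)$, keeping $r=s$.

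Thus there is a single $\kappa\in\Omega$ with $w(f-\kappa)>0$ for all $w\in W$.

*Step 3: the values form a rational polyhedral set.*

Write $f-\kappa=g/h$ with nonzero $g,h\in\Omega[z]$. Let $\Sigma$ be the set of $(s,r,\gamma)\in\mathbb Q^3$ such that $0\le s\le r$ and
$$\gamma=w_{c,ae+r\lambda}(g/h)$$
for some rational $a\ge0$ and some $c\in F^n$ with $v(c_i)\ge ae_i+s\lambda_i$ for all $i$. We claim that $\Sigma$ is the set of rational points of a finite union of rational polyhedral cones.

Let $p_1,\dots,p_m\in\Omega[z]$ list the coordinates $z_1,\dots,z_n$, followed by all nonzero $g_\alpha$ and $h_\alpha$. Partition $F^n$ according to the set $A=\{j:p_j(c)\ne0\}$. Since the coordinates are on the list, the map $c\mapsto(p_j(c))_{j\in A}$ identifies each nonempty part with the $F$-points of a closed subset of $\mathbb G_m^A$ defined over $\Omega$. By (F4), the vectors $\nu=(v(p_j(c)))_{j\in A}$ are the rational points of a finite union of rational polyhedral cones.

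The inequalities defining $\Sigma$ are homogeneous linear inequalities in $(a,s,r,\nu)$ with rational coefficients. The value $\gamma$ is a difference of two minima of rational linear forms in these variables. Subdividing according to which forms attain the minima, we obtain finitely many rational polyhedral cones in the variables $(a,s,r,\gamma,\nu)$. A coordinate projection of a rational polyhedral cone is again such a cone, and its rational points lift to rational points. Projecting to $(s,r,\gamma)$ proves the claim.

*Step 4: uniformity.*

Suppose that $\inf_{w\in W}w(f-\kappa)=0$. The cones in Step 3 are closed and finite in number. So one of them, say $\Gamma$, contains a point $(s_0,r_0,0)$ with $1\le s_0\le r_0\le\sqrt2$. In particular $r_0\le\sqrt2\,s_0$.

The cone $\Gamma\cap\{\gamma=0\}$ is generated by finitely many nonzero rational vectors. At least one of them, say $(s,r,0)$, must satisfy $r\le\sqrt2\,s$. Since $0\le s\le r$, we have $s>0$. Since $\sqrt2$ is irrational, $r<\sqrt2\,s$.

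Choose a rational $q$ with $1/s<q<\sqrt2/r$. Then $(qs,qr,0)\in\Sigma$ and $1<qs\le qr<\sqrt2$. This gives $w\in W$ with $w(f-\kappa)=0$, contradicting Step 2. ∎

## 4. A completely integrally closed domain with prescribed spectrum

Let $X$ be an irreducible spectral space with generic point $\eta$. Write $y\le x$ if $x\in\overline{\{y\}}$. Let $k$ be any infinite field.

### The construction

Let $\mathcal I$ be the set of pairs $i=(U,m)$, where $U\subseteq X$ is a nonempty quasi-compact open set and $m\ge1$ is an integer. Put $U_i=U$ and $\lambda_i=1/m$. Take independent indeterminates $t_i$ $(i\in\mathcal I)$ and $\theta$, and set
$$K_0=k(t_i:i\in\mathcal I),\qquad K=K_0(\theta).$$
Let $\Omega$ be an algebraic closure of $K$, and let $F=\Omega((\tau^{\mathbb Q}))$.

For $x\in X$ define
$$Z_x=\{i:x\notin U_i\},\qquad k_x=k(\theta)(t_i:i\notin Z_x),\qquad e_x(i)=\begin{cases}\lambda_i&i\in Z_x,\\0&i\notin Z_x.\end{cases}$$
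If $y\le x$, then $Z_y\subseteq Z_x$ and $k_x\subseteq k_y$. We have $Z_\eta=\emptyset$. If $x\neq\eta$, some $U_i$ misses $x$, and so
$$Z_x\text{ contains indices }i\text{ with }\lambda_i\text{ arbitrarily small.}\tag{4.1}$$

Let $\sigma_x:K\to F$ be the $k(\theta)$-embedding with $t_i\mapsto t_i\tau^{e_x(i)}$, and write
$$\sigma_x(f)=\sum_q f_{x,q}\,\tau^q .$$
The coefficients $f_{x,q}$ lie in $K$, and they lie in $K_0$ if $f\in K_0$. The valuation $v_x=v\circ\sigma_x$ is the monomial valuation with weights $e_x$. Since $\sigma_x$ fixes $k_x$,
$$\kappa\in k_x\ \text{ and }\ v_x(f-\kappa)>0\quad\Longrightarrow\quad\kappa=f_{x,0}.\tag{4.2}$$

Next take indeterminates $z_i$ over $F$. Let $\iota_x:K\to\Omega(z_i:i\in Z_x)$ be the embedding that is the identity on $k_x$ and sends $t_i$ to $z_i$ for $i\in Z_x$.

For $y\le x$, form the family of Section 3 in the variables $z_i$ $(i\in Z_x)$, with $e=e_y|_{Z_x}$ and $\lambda=(\lambda_i)_{i\in Z_x}$. Its definition makes sense for infinitely many variables, and its restriction to finitely many variables is the corresponding family in those variables. Let $W_{y,x}$ be the pullback of this family to $K$ along $\iota_x$.

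The quadruple $(a,\frac43,\frac43,0)$ gives the monomial valuation of $K$ with weights $ae_y+\frac43e_x$. In particular $\frac43v_x\in W_{y,x}$.

Define
$$T=\{f\in K:\ w(f)\ge0\text{ for all }y\le x\text{ and all }w\in W_{y,x}\}.$$
This ring contains $k(\theta)[t_i:i\in\mathcal I]$, so its quotient field is $K$. It is c.i.c. by (F2).

For $f\in T$, put
$$f(x)=f_{x,0},\qquad \mathcal V(f)=\{x\in X:f(x)=0\}.$$
Since $v_x\ge0$ on $T$, the map $f\mapsto f(x)$ is a $k(\theta)$-algebra homomorphism $T\to K$. We have $f(x)=0$ if and only if $v_x(f)>0$. Also $f(\eta)=f$ and $\mathcal V(t_i)=X\setminus U_i$.

**Finiteness.** Each $f\in K$ involves only the $t_i$ with $i$ in some finite set $J$. The elements $\sigma_x(f)$ and $\iota_x(f)$ depend only on $Z_x\cap J$. The restriction of $W_{y,x}$ to $k(\theta)(t_i:i\in J)$ depends only on the pair $(Z_y\cap J,Z_x\cap J)$. This has two consequences.

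* The function $x\mapsto\sigma_x(f)$ takes finitely many values and has constructible fibres.
* For fixed $f$, the constants in Lemma 3.1 and Proposition 3.2 can be chosen independently of $(y,x)$.

In particular, for each nonzero $f\in K$ there is $C$ such that
$$|w(f)-a\,v_y(f)|\le C\tag{4.3}$$
for all $y\le x$ and all $w\in W_{y,x}$ with parameter $a$.

### Elements of $T$ as functions on $X$

**Lemma 4.1.** *Let $f\in T$.*

1. *We have $f(x)\in k_x$ for all $x$. There is $\varepsilon>0$ such that $w(f-f(x))\ge\varepsilon$ for all $y\le x$ and all $w\in W_{y,x}$.*
2. *The sets $\mathcal V(f)$ and $\{x:f(x)\in K_0\}$ are constructible and closed.*

*Proof.* (1) Fix $y\le x$. Proposition 3.2, applied to $\iota_x(f)$, gives a constant $\kappa\in\Omega$. Write $\iota_x(f)=g/h$ with $g,h\in k_x[z]$. Then $w_{0,\lambda}(g-\kappa h)>w_{0,\lambda}(h)$. So a monomial of least weight in $h$ has coefficient zero in $g-\kappa h$. This shows that $\kappa\in k_x$. Hence $v_x(f-\kappa)>0$, and $\kappa=f(x)$ by (4.2). The uniformity of $\varepsilon$ was noted above.

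(2) Both sets are constructible by finiteness. Let $y\le x$, and let $w\in W_{y,x}$ be the monomial valuation with weights $ae_y+\frac43e_x$. Since $v_y(f-f(y))>0$, (4.3) gives $w(f-f(y))>0$ for large $a$. (This is trivial if $f=f(y)$.) By (1), it follows that $w(f(y)-f(x))>0$.

The element $f(y)-f(x)$ lies in $k_y$, where $w=\frac43v_x$. By (4.2), $f(x)$ is the coefficient of $\tau^0$ in $\sigma_x(f(y))$. Thus $f(y)=0$ implies $f(x)=0$, and $f(y)\in K_0$ implies $f(x)\in K_0$. Both sets are therefore closed, by (F3). ∎

**Lemma 4.2.** *Let $f,g\in T$ be nonzero, with $\mathcal V(g)\subseteq\mathcal V(f)$. Then $f^N/g\in T$ for all large $N$.*

*Proof.* If $v_y(g)>0$, then $v_y(f)>0$. These values range over a finite set, so there is $L>0$ with $v_y(g)\le L\,v_y(f)$ for all $y$. Let $C$ satisfy (4.3) for both $f$ and $g$. Let $\varepsilon$ be given by Lemma 4.1(1) for $f$.

Take $w\in W_{y,x}$ with parameter $a$. If $g(x)\ne0$, then $w(g)=0$ by Lemma 4.1(1), because $w$ is trivial on $k_x$. If $g(x)=0$, then $f(x)=0$, so $w(f)\ge\varepsilon$ and
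$$w(g)\le La\,v_y(f)+C\le L\,w(f)+(L+1)C\le\Big(L+\frac{(L+1)C}{\varepsilon}\Big)w(f).$$
So every $N\ge L+(L+1)C/\varepsilon$ works. ∎

Call a ring $R$ *full* if $k[t_i:i\in\mathcal I]\subseteq R\subseteq T$ and the following holds: whenever $f,g\in R$ are nonzero and $\mathcal V(g)\subseteq\mathcal V(f)$, some power of $f$ lies in $gR$. The conclusion is automatic when $f$ or $g$ is zero, since $\mathcal V(f)=X$ forces $f=f(\eta)=0$. By Lemma 4.2, $T$ is full.

**Proposition 4.3.** *Let $R$ be full, and put $P_x=\{f\in R:f(x)=0\}$. Then $x\mapsto P_x$ is a homeomorphism $X\to\operatorname{Spec}R$. Every nonzero prime of $R$ is strong.*

*Proof.* Let $g_1,g_2\in R$. The pair $(g_1(x),g_2(x))$ takes finitely many values, and $k$ is infinite. So there is $b\in k$ with
$$\mathcal V(g_1+bg_2)=\mathcal V(g_1)\cap\mathcal V(g_2).$$

Let $P$ be a prime of $R$. Consider the constructible sets
$$\mathcal V(g)\setminus\mathcal V(f),\qquad g\in P,\quad f\in R\setminus P.$$
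They are nonempty because $R$ is full. They are closed under finite intersections, by the preceding paragraph and the equality $\mathcal V(f_1f_2)=\mathcal V(f_1)\cup\mathcal V(f_2)$. By (F3) they have a common point $x$, and then $P=P_x$. So the map is surjective.

The map is continuous because each $\mathcal V(f)$ is closed. The preimage of $D(t_i)$ is $U_i$, and the $U_i$ form a basis of the $T_0$ space $X$. So the map is also injective and open.

Finally let $P=P_x\ne0$, so that $x\neq\eta$. Suppose $P$ is not strong. Then $ph\in R\setminus P$ for some $p\in P$ and $h\in(R:P)$. Thus $v_x(h)=-v_x(p)<0$. By (4.1) there is $i\in Z_x$ with $v_x(t_ih)<0$. But $t_i\in P$, so $t_ih\in R$, a contradiction. ∎

**Proof of Theorem A(1).** The domain $T$ is c.i.c. and has spectrum $X$. By Proposition 4.3, a divisorial prime of $T$ would be strongly divisorial, which is impossible in a c.i.c. domain. ∎

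## 5. The exceptional subrings

We keep the notation of Section 4.

### Proof of Theorem B

Put
$$R=\{f\in T:f(x)\in K_0\text{ for all }x\in Y\}.$$
This ring contains $k[t_i:i\in\mathcal I]$. Choose $i$ with $U_i\cap Y=\emptyset$. Then $t_iT\subseteq R$. Hence $R$ has quotient field $K$, and $R^*=T$ by (F2).

*$R$ is integrally closed.* If $f\in K$ is integral over $R$, then $f\in T$, and $f(x)$ is algebraic over $K_0$ for each $x\in Y$. Since $K_0$ is algebraically closed in $K=K_0(\theta)$, we get $f\in R$.

*$R$ is full.* Let $f,g\in R$ be nonzero with $\mathcal V(g)\subseteq\mathcal V(f)$. Choose $N$ with $f^N/g\in T$, and put $h=f^{N+1}/g$. Let $x\in Y$. If $f(x)=0$, then $h(x)=0$. Otherwise $g(x)\ne0$ and $h(x)=f(x)^{N+1}/g(x)\in K_0$. So $h\in R$.

Proposition 4.3 now identifies both $\operatorname{Spec}R$ and $\operatorname{Spec}T$ with $X$, compatibly with contraction.

*The conductors.* For $f\in T$, the set
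$$B(f)=\{x\in Y:f(x)\notin K_0\}$$
is open in $Y$ by Lemma 4.1(2). For $r\in R$, we have $rf\in R$ if and only if $r$ vanishes on $B(f)$. Hence, for every ring $S$ with $R\subseteq S\subseteq T$,
$$(R:S)=\bigcap_{x\in O(S)}P_x,\qquad\text{where }O(S)=\bigcup_{f\in S}B(f).\tag{5.1}$$

Every open subset $O$ of $Y$ has the form $O(S)$. To see this, take
$$S=\{f\in T:f(x)\in K_0\text{ for all }x\in Y\setminus O\}.$$
Clearly $O(S)\subseteq O$. If $U_i\cap Y\subseteq O$, then $\theta t_i\in S$ and $B(\theta t_i)=U_i\cap Y$. Such sets cover $O$, so $O(S)=O$.

For $O=Y$ we have $S=T$, which completes the proof of (1). All the ideals (5.1) contain $(R:T)\neq0$, so (F1) gives (2).

The ideal $\bigcap_{x\in O}P_x$ is prime exactly when $O$ is nonempty and irreducible. Every divisorial prime of $R$ is strong by Proposition 4.3. This gives (3). ∎

### Proof of Theorem A(3)

The implication (c)⇒(b) is clear, and (b)⇒(a) was proved in Section 2.

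Assume (a). Choose a nonempty closed set $Y$ with no nonempty irreducible open subset. Since $X$ is irreducible, $Y\ne X$. The domain $R$ of Theorem B is integrally closed and has no divisorial prime. Its conductor $(R:R^*)$ is nonzero and proper, so $R$ is not c.i.c. This is (c). ∎

### Proof of Theorem A(2)

As in [BGR, §2.2], we truncate a valuation that has arbitrarily small positive values. Fix $x\ne\eta$ and put
$$D=\{f\in K:\ v_x(f)\ge0\text{ and }f_{x,q}\in K_0\text{ for all }q<1\},\qquad R=T\cap D.$$
Thus $D$ is the preimage under $\sigma_x$ of the ring
$$K_0[[\tau^{\mathbb Q_{\ge0}}]]+\tau\,\Omega[[\tau^{\mathbb Q_{\ge0}}]].$$
Every element of value $0$ in this ring is a unit. So every $g\in D$ with $v_x(g)=0$ is a unit of $D$.

*$R$ is full.* It contains $k[t_i:i\in\mathcal I]$. Let $f,g\in R$ be nonzero with $\mathcal V(g)\subseteq\mathcal V(f)$. If $g(x)\ne0$, then $g$ is a unit of $D$. If $g(x)=0$, then $v_x(f)>0$, so $v_x(f^N/g)\ge1$ for large $N$. In both cases $f^N/g\in D$ for large $N$. By Lemma 4.2, $f^N/g\in R$ for large $N$.

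Hence $\operatorname{Spec}R\cong X$.

*$R$ is not c.i.c.* The ideal $Q=\{f\in T:v_x(f)\ge1\}$ of $T$ lies in $R$. It contains a power of $t_i$ for each $i\in Z_x$, so it is nonzero. Thus $R^*=T$ and $(R:R^*)\ne0$. Also $\theta\in T\setminus R$.

*$R$ has no divisorial prime.* Suppose $P$ is one. It is strong by Proposition 4.3. By (F1), $P=(R:S)$ for some ring $S$ with $R\subsetneq S\subseteq T$. Then $Q\subseteq P$, so $t_i\in P$ for all $i\in Z_x$.

Choose $f\in S\setminus R$ and $q<1$ with $f_{x,q}\notin K_0$. By (4.1) there is $i\in Z_x$ with $q+\lambda_i<1$. Then
$$(t_if)_{x,\,q+\lambda_i}=t_if_{x,q}\notin K_0.$$
So $t_if\notin R$, which contradicts $PS\subseteq R$. ∎

All the domains constructed in Sections 4 and 5 contain the arbitrary infinite field $k$. This gives the last assertion of Theorem A.

### Two consequences

**Corollary 5.1.** *The least possible number of prime ideals of a seminormal exceptional domain is $2^{\aleph_0}$. It is attained by a one-dimensional integrally closed domain.*

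*Proof.* By Theorem A, the spectrum has a nonempty closed subset $Y$ with no nonempty irreducible open subset. Every nonempty open subset of $Y$ then contains two disjoint nonempty quasi-compact open subsets of $Y$. Iterating gives a binary tree of such sets. Each branch has nonempty intersection by (F3), so $|Y|\ge2^{\aleph_0}$. The example of Section 2 attains this bound. ∎

**Corollary 5.2.** *For an integer $n\geq1$, a quasilocal integrally closed exceptional domain of dimension $n$ exists if and only if $n\ge2$.*

*Proof.* Corollary 5.1 excludes $n=1$. For $n\ge2$, let $E$ be the Cantor set and put
$$X=\{\eta\}\sqcup E\sqcup\{m_1,\dots,m_{n-1}\}.$$
Take as nonempty open sets the sets $\{\eta\}\cup O$ with $O$ open in $E$, and the sets $\{\eta\}\cup E\cup\{m_1,\dots,m_j\}$.

The quasi-compact open sets form a basis closed under finite intersections. The irreducible closed sets are $X$, the sets $\{y,m_1,\dots,m_{n-1}\}$ with $y\in E$, and the sets $\{m_j,\dots,m_{n-1}\}$. Each has a unique generic point. So $X$ is an irreducible spectral space of dimension $n$ with one closed point.

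Every nonempty open subset of the closed set $X\setminus\{\eta\}$ contains two disjoint nonempty open subsets. Hence $X$ is not weakly scattered, and Theorem A(3) applies. ∎
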